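\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\vx}{\vec{\mathbf{x}}}
\newcommand{\vy}{\vec{\mathbf{y}}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\Suc}{\mathit{Suc}}
\newcommand{\Next}{\mathit{Next}}
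\newcommand{\same}{\mathrm{same}}
\newcommand{\diff}{\mathrm{diff}}
\newcommand{\mem}{\mathrm{in}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\NEXPTIME}{\textsc{NExpTime}}

\begin{document}
\title{The Limits of Generalizing Decidable Prefix Classes\\ of First-Order Logic with Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voigt's generalized Bernays--Sch\"onfinkel--Ramsey fragment (GBSR) and generalized Ackermann fragment (GAF) achieve decidability by restricting which variables may share an atom.
We determine all that can be achieved in this way in first-order logic with equality and constants.
A \emph{pattern} is a quantifier prefix together with a graph that lists the pairs of variables allowed to share an atom.
We define a fragment, GASF, that contains both GAF with equality and the prenex forms of two-variable sentences, and we prove that it has the finite model property.
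We then show that satisfiability and finite satisfiability are undecidable for \emph{every} pattern outside GBSR and GASF.

The proof requires a sharpening of Goldfarb's theorem: the $\forall\forall\exists$ class with equality and constants stays undecidable when no atom contains both universal variables.
We also show that GAF with equality is \Tower-complete. Without equality it is known to be \NEXPTIME-complete.
\end{abstract}

\section{Introduction}

In the presence of equality there are two maximal decidable relational prefix classes: the Bernays--Sch\"onfinkel--Ramsey class $\exists^*\forall^*$ and the Ackermann class $\exists^*\forall\exists^*$ \cite{BGG97}.
Voigt \cite{Voigt17} enlarged them to the decidable fragments GBSR and GAF, where any prefix is admitted as long as certain variables are kept in different atoms.
He later treated further fragments in the same way, two-variable logic among them \cite{Voigt19}.
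These results give sufficient conditions for decidability.
The present paper gives a condition that is necessary and sufficient.

We classify \emph{patterns}.
A pattern fixes a quantifier prefix and says which pairs of variables may occur in a common atom.
Prefix classes are the case in which all pairs are permitted.
The decidable patterns turn out to form two families.
One yields exactly GBSR.
The other yields a proper extension of GAF, which we call the \emph{generalized Ackermann--Scott fragment (GASF)}.

\begin{example}\label{ex:intro}
Let $\varphi_1$ be the sentence
\begin{align*}
\exists u \forall x \exists y_1 y_2 \forall z \exists w.\;& E(x,y_1) \wedge E(y_1,y_2) \wedge R(u,x,y_2)\\
&\wedge \bigl(z \approx y_2 \vee \bigl(E(y_2,z) \leftrightarrow (P(x) \wedge R(u,z,w))\bigr)\bigr).
\end{align*}
It lies in neither GBSR nor GAF, because $y_2$ shares atoms with an earlier and with a later universal variable.
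The triangle $x,y_1,y_2$ also violates the syntax of two-variable logic.
However, $u$ acts as a constant, and apart from $u$ the variables from any block onwards are attached to at most one earlier variable.
This will put $\varphi_1$ into GASF.

The border of decidability is sensitive to small changes.
Permit only the pairs $x_1x_3$, $x_2x_3$, and $x_1y$.
With the prefix $\forall x_1 x_2 x_3 \exists y$ we get a subclass of GASF.
With the prefix $\forall x_1 x_2 \exists y \forall x_3$ we get an undecidable class, although the two exchanged variables never meet in an atom.
\end{example}

Our main result is the classification of all patterns (Theorem~\ref{thm:main}).
Section~\ref{sec:gasf} defines GASF and proves the positive half.
Section~\ref{sec:undec} proves the negative half.
Its hardest case is the prefix $\forall x x' \exists y$ with $x$ and $x'$ in different atoms (Theorem~\ref{thm:AAE}), for which the full construction is given in the appendix.
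Section~\ref{sec:tower} answers, for sentences with equality, two questions left open in \cite{Voigt17}: GAF-satisfiability is \Tower-complete (Theorem~\ref{thm:tower}), and GAF is non-elementarily more succinct than the Ackermann class (Corollary~\ref{cor:succinct}).

\section{Notation and preliminaries}

Formulas may contain equality $\approx$ and constant symbols, but no other function symbols.
Equations count as atoms.
The fragments below consist of prenex sentences whose matrix is in negation normal form.
Other connectives are abbreviations, and vacuous quantifiers are allowed.
For a unary predicate symbol $A$ we write $\forall x \in A$ and $\exists x \in A$ for relativized quantifiers.
The length of $\varphi$ is $\len(\varphi)$.

Put $\tow(0) := 1$ and $\tow(k+1) := 2^{\tow(k)}$.
The class \Tower\ consists of the problems decidable in time $\tow(f(n))$ for some elementary function $f$.
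Hardness for it refers to elementary reductions \cite{Schmitz16}.

\begin{definition}[GBSR and GAF \cite{Voigt17}]\label{def:old}
Let $\varphi = \forall \vx_1 \exists \vy_1 \ldots \forall \vx_n \exists \vy_n.\, \psi$.
\begin{enumerate}[label=(\roman*)]
\item $\varphi$ is in \emph{GBSR} if its atoms can be divided into parts $\At_0, \ldots, \At_n$ such that $\At_i$ uses only variables from $\vy_1, \ldots, \vy_i, \vx_{i+1}, \ldots, \vx_n$, and no universal variable occurs in two parts.
\item $\varphi$ is in \emph{GAF} if its atoms can be divided into a part $\At_0$ without universal variables and, for each universal $x$, a part $\At_x$ with no universal variable other than $x$, subject to the following.
Each existential $y$ either (1) precedes every $x$ such that $y$ occurs in $\At_x$, or (2) occurs in a single part, which is some $\At_x$, and follows that $x$.
\end{enumerate}
\end{definition}

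A \emph{domino system} $\cD$ is a finite set of tiles with two binary relations $H$ and $V$.
A \emph{tiling} assigns a tile $t(k,\ell)$ to every $(k,\ell) \in \NN^2$ such that $(t(k,\ell), t(k+1,\ell)) \in H$ and $(t(k,\ell), t(k,\ell+1)) \in V$.
It is \emph{periodic} if, for some $m \geq 1$, it depends only on $k$ and $\ell$ modulo $m$.
The following is our only source of undecidability.

\begin{proposition}[Gurevich and Koryakov \cite{GK72}, see also \cite{BGG97}]\label{prop:domino}
The domino systems without a tiling and those with a periodic tiling form recursively inseparable sets.
\end{proposition}

Following Kahr, Moore, and Wang \cite{KMW62}, we use a binary symbol $R_t$ for each tile $t$.
Let $\delta(x,y,z)$ be the conjunction of the clauses
\begin{gather*}
\textstyle\bigvee_t R_t(x,z), \qquad \neg R_t(x,z) \vee \neg R_{t'}(y,z) \;\text{ for } (t,t') \notin H,\\
\neg R_t(z,x) \vee \neg R_{t'}(z,y) \;\text{ for } (t,t') \notin V.
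\end{gather*}
No atom of $\delta$ contains both $x$ and $y$.

\begin{lemma}\label{lem:delta}~
\begin{enumerate}[label=(\roman*)]
\item If $\cD$ has a periodic tiling, then for some positive multiple $m$ of $3$ there is a structure on $\ZZ_m$ that satisfies $\delta(p,p+1,q)$ for all $p,q$.
\item If some structure has elements $n_0, n_1, \ldots$, not necessarily distinct, that satisfy $\delta(n_k,n_{k+1},n_\ell)$ for all $k,\ell$, then $\cD$ has a tiling.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take three times the period and let $R_t$ hold at the positions of tile $t$.
For (ii), place at $(k,\ell)$ any tile $t$ with $R_t(n_k,n_\ell)$.
\end{proof}

\section{The generalized Ackermann--Scott fragment}\label{sec:gasf}

\begin{definition}[Pattern]
A \emph{pattern} $\cP$ is a quantifier prefix together with a simple undirected graph $\cG$ on its variables.
A sentence \emph{conforms} to $\cP$ if it has this prefix and any two distinct variables that occur in a common atom are adjacent in $\cG$.
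We write $\cP_\varphi$ for the pattern with the fewest edges to which $\varphi$ conforms.
\end{definition}

Fix a pattern, and write its prefix as $\sQ_1 X_1 \ldots \sQ_n X_n$ with nonempty blocks $X_i$ and alternating quantifiers $\sQ_i$.
We write $u < v$ if $u$ precedes $v$ in the prefix.
A \emph{neighbor} of a set of variables is a variable outside the set that is adjacent to one of its members.

A \emph{piece of level $i$} is a connected component $C$ of the subgraph induced by $X_i \cup \ldots \cup X_n$ such that $\Top(C) := C \cap X_i$ is nonempty.
Its \emph{kind}, universal or existential, is that of $\sQ_i$.
A variable or a piece is \emph{inner} if it is contained in some universal piece, and \emph{outer} otherwise.
The \emph{boundary} $\partial C$ is the set of inner neighbors of $C$.
Outer variables are left out of boundaries because they will become constants.

\begin{lemma}\label{lem:pieces}~
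\begin{enumerate}[label=(\roman*)]
\item The pieces form a forest under inclusion. Its roots are the components of $\cG$, and the children of $C$ are the components of $C \setminus \Top(C)$. Every variable lies in the top of exactly one piece.
\item Every neighbor of a piece $C$ lies in the top of a proper ancestor of $C$.
\item If $C$ has a parent $D$, then $C$ has a neighbor in $\Top(D)$. If $\partial C \neq \emptyset$, then $D$ exists and is inner, and the last variable of $\partial C$ lies in $\Top(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Ad (i): Components of the subgraphs induced by two final segments of the prefix are nested or disjoint.
A component of $X_i \cup \ldots \cup X_n$ whose first variable lies in $X_j$ is a piece of level $j$.

Ad (ii): A neighbor $u$ of $C$ lies in an earlier block than $\Top(C)$, since $C$ is a component.
So the piece that has $u$ in its top contains $C$.

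Ad (iii): The first claim holds because $D$ is connected.
A universal piece that contains some $u \in \partial C$ is a proper ancestor of $C$, and so it contains $D$.
The rest follows from (ii) and the first claim.
\end{proof}

\begin{definition}[GBSR patterns, GASF]\label{def:gasf}
A pattern is a \emph{GBSR pattern} if no universal piece contains an existential variable.
It is a \emph{GASF pattern} if every universal piece $C$ meets two conditions:
\begin{enumerate}[label=(\alph*)]
\item the boundary of $C$, and that of each child of $C$, has at most one element;
\item the subgraph induced by $\Top(C) \cup \partial C$ has no cycle.
\end{enumerate}
\emph{GASF} is the set of sentences that conform to some GASF pattern.
\end{definition}

Both properties of patterns can be tested in polynomial time.
In Example~\ref{ex:intro}, the variable $u$ is outer.
The inner pieces of $\cP_{\varphi_1}$ are $\{x,y_1,y_2,z,w\}$, $\{y_1,y_2,z,w\}$, $\{z,w\}$, and $\{w\}$, with boundaries $\emptyset$, $\{x\}$, $\{y_2\}$, and $\{z\}$.
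Hence $\varphi_1$ is in GASF.

\begin{proposition}\label{prop:inclusion}~
\begin{enumerate}[label=(\roman*)]
\item A sentence is in GBSR if and only if it conforms to a GBSR pattern.
\item GASF properly contains GAF with equality.
\item GASF contains every sentence in which each variable shares atoms with at most one earlier variable.
\end{enumerate}
\end{proposition}
\begin{proof}
Ad (i): Let $\varphi$ be in GBSR, and suppose a universal piece $C$ of $\cP_\varphi$ contains an existential variable.
Take a path in $C$ from some $x \in \Top(C)$ to an existential $y$ on which all other variables are universal.
All atoms responsible for its edges lie in one part $\At_i$.
So $y$ precedes $x$, which contradicts $y \in C$.

Conversely, let $\varphi$ conform to a GBSR pattern.
Let $Z$ be a component of the subgraph induced by the universal variables, with first variable $x \in \vx_{i+1}$.
The piece with $x$ in its top contains $Z$ and all neighbors of $Z$ that follow $x$.
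Thus the existential neighbors of $Z$ lie in $\vy_1, \ldots, \vy_i$.
Put the atoms that meet $Z$ into $\At_i$, and put the atoms without universal variables into $\At_n$.

Ad (ii): Let $\varphi$ be in GAF.
For universal $x$, let $B_x$ consist of $x$ and the variables of $\At_x$ that fall under option (2) of Definition~\ref{def:old}.
In $\cP_\varphi$, every neighbor of $B_x$ is an existential variable that precedes $x$ and belongs to no $B_{x'}$.
Hence the piece $C$ with $x$ in its top is contained in $B_x$.
It follows that $x$ is the only universal variable of $C$ and that all neighbors of $C$ are outer.
So $\partial C = \emptyset$, and each child of $C$ has boundary $\{x\}$.
The sentence $\varphi_1$ shows that the inclusion is proper.

Ad (iii): The graph of $\cP_\varphi$ has no cycle, since the last variable of a cycle is adjacent to two earlier ones.
At most $|C|$ edges have their later end in a given piece $C$, and at least $|C|-1$ of them lie within $C$.
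So $C$ has at most one neighbor.
\end{proof}

Item (iii) covers all two-variable sentences with equality, once they are put into negation normal form, renamed apart, and prenexed.
We can now state the main result.

\begin{theorem}[Classification of patterns]\label{thm:main}~
\begin{enumerate}[label=(\roman*)]
\item Every satisfiable sentence $\varphi$ in GBSR or GASF has a model with at most $\tow(O(\len(\varphi)))$ elements. Satisfiability is therefore decidable for the union of the two fragments.
\item Let $\cP$ be neither a GBSR pattern nor a GASF pattern. Among the sentences that conform to $\cP$, the unsatisfiable ones and the finitely satisfiable ones are recursively inseparable. This holds even if all predicate symbols have arity at most two.
\end{enumerate}
\end{theorem}

\begin{corollary}
The class of all sentences that conform to some member of a given set of patterns is decidable for satisfiability if and only if it is contained in $\text{GBSR} \cup \text{GASF}$.
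\end{corollary}

For complete graphs the theorem gives back the two classes $\exists^*\forall^*$ and $\exists^*\forall\exists^*$.
The GBSR case of (i) is due to Voigt \cite{Voigt17}.
The rest of this section proves (i) by a translation followed by a model construction.

\subsection{Translating GASF sentences into a normal form}

The first step is Voigt's method of pushing quantifiers inwards by means of distributivity, arranged along the forest of pieces.
Let $\varphi = \sQ_1 X_1 \ldots \sQ_n X_n.\,\psi$ conform to $\cP$.
We define \emph{$C$-formulas} by induction from the leaves.
A \emph{constituent for $C$} is a literal of $\psi$ whose last variable lies in $\Top(C)$, or a $D$-formula for a child $D$ of $C$.
If $C$ is existential, a $C$-formula is $\exists\, \Top(C).\,\chi$ with $\chi$ a conjunction of constituents for $C$.
If $C$ is universal, it is $\forall\, \Top(C).\,\chi$ with $\chi$ a disjunction of such constituents.
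The free variables of a $C$-formula are neighbors of $C$.

\begin{lemma}\label{lem:push}
In time $\tow(O(\len(\varphi)))$ one can transform $\varphi$ into an equivalent $\wedge$-$\vee$-combination of ground literals and $C$-formulas for roots $C$.
\end{lemma}
\begin{proof}
We show by downward induction on $i$ that $\sQ_i X_i \ldots \sQ_n X_n.\,\psi$ is equivalent to a $\wedge$-$\vee$-combination of literals of $\psi$ over $X_1 \cup \ldots \cup X_{i-1}$ and $C$-formulas for components $C$ of $X_i \cup \ldots \cup X_n$.
For $i = n+1$ this is trivial.

Let $\sQ_i = \exists$; the other case is dual.
Put the combination obtained for $i+1$ into disjunctive normal form, treating its members as atoms, and distribute $\exists X_i$ over the disjuncts.
Each member of a disjunct is either already of the required form, with no free variable in $X_i$, or a constituent for exactly one piece $C$ of level $i$.
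In the second case its free variables from $X_i$ lie in $\Top(C)$.
So $\exists X_i$ splits into blocks $\exists\, \Top(C)$, each of which can be moved in front of the constituents for $C$.
Each of the $n$ steps costs at most one exponential.
\end{proof}

The lemma also shows that GASF is more expressive than GAF.
By the proof of Proposition~\ref{prop:inclusion}(ii), a GAF sentence is turned into one without nested universal quantifiers.
Its truth in a model with $N$ elements is then secured by $O(N)$ atomic facts and negated facts.
So no GAF sentence is equivalent to the GASF sentence $\forall x x'.\,R(x,x')$.

\begin{lemma}\label{lem:normal}
From a GASF sentence $\varphi$ one can compute, in time $\tow(O(\len(\varphi)))$, a sentence
\begin{equation}\label{eq:nf}
(\forall x x'.\,\alpha) \wedge (\forall x \exists \vy.\,\beta)
\end{equation}
with quantifier-free $\alpha$ and $\beta$ that is satisfiable over the same domains as $\varphi$.
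\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:push} with a GASF pattern.
An outer piece and all its ancestors are existential.
So the quantifiers for outer variables lie in the scope of no universal quantifier, and we Skolemize them by fresh constants.
Afterwards only $C$-formulas for inner $C$ remain, and their free variables lie in $\partial C$.

Next we use Scott's renaming technique \cite{Scott62}.
If $C$ is universal or a child of a universal piece, then by condition (a) a $C$-formula $\chi$ has at most one free variable $u$.
Working from the inside out, replace each such $\chi$ by a fresh atom $R_\chi(u)$ and add the axiom $\forall u.\, R_\chi(u) \rightarrow \chi$.
If $\chi$ is closed, use a constant as the argument of the replacing atom.
All replaced occurrences are positive, so satisfiability over each domain is preserved.

What remains of the sentence itself is ground.
An axiom for an existential $C$ has only existential quantifiers below $\forall u$, all in positive positions, so it has a $\forall\exists^*$ prenex form.
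An axiom for a universal $C$ is a universally closed clause over $\Top(C) \cup \partial C$ in which variables of a common literal are adjacent.

Suppose such a clause has more than two variables.
By condition (b), it has distinct variables $z,z'$ such that $z$ is adjacent to none of its variables except possibly $z'$.
Let $\lambda(z,z')$ be the disjunction of its literals that contain $z$.
Replace $\lambda$ by a fresh atom $R(z')$ and add $\forall z z'.\, R(z') \rightarrow \lambda$.
This again preserves satisfiability over each domain, since $R(z')$ may be interpreted as $\forall z.\,\lambda$.
Repeat until every clause has at most two variables.

Finally, collect the clauses and the ground part in $\alpha$.
Merge the $\forall\exists^*$ axioms into one, keeping their existential variables apart.
\end{proof}

\subsection{Small models for the normal form}

The next proof adapts the construction of Gr\"adel, Kolaitis, and Vardi \cite{GKV97} for two-variable logic to tuples of witnesses.

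\begin{lemma}\label{lem:small}
Every satisfiable sentence of the form \eqref{eq:nf} has a model whose size is bounded by a fixed elementary function of its length.
\end{lemma}
\begin{proof}
Let $\cA$ be a model and $K_0$ the set of values of the constants, which we may assume to be nonempty.
The \emph{type of $a$ over} a set $K \supseteq K_0$ is the set of literals in one variable, with parameters from $K$, that $a$ satisfies.
This includes equality literals.
A \emph{king} is an element whose type over $K_0$ no other element has.
Let $K \supseteq K_0$ be the set of kings.
For each type $\tau$ over $K$ realized in $\cA$, choose a realization $a_\tau$ and a tuple of witnesses for $\exists \vy.\,\beta(a_\tau,\vy)$.
Let $W_\tau$ be the set of those witnesses that lie outside $K \cup \{a_\tau\}$.

The universe of the new model $\cB$ consists of $K$ and all triples $(i,\tau,w)$ with $i \in \ZZ_3$ and $w \in W_\tau$.
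The numbers of types over $K_0$, of kings, and of types over $K$ are elementarily bounded, and hence so is this universe.
The triple $(i,\tau,w)$ has \emph{layer} $i$ and \emph{original} $w$.
A king has layer $0$ and is its own original.
Constants keep their values.

Let $b$ have layer $i$, and let its original have type $\tau$ over $K$.
The \emph{bag} of $b$ is
\[ K \cup \{b\} \cup \{(i+1,\tau,w) \mid w \in W_\tau\}. \]
Let $h_b$ map $b$ to $a_\tau$ and every other member of the bag to its original.
This map is injective and fixes $K$.
Define the predicates on the bag so that $h_b$ is an embedding into $\cA$.

These definitions are compatible.
If distinct $b,b'$ have the same $i$ and $\tau$, their bags meet in the kings and the triples $(i+1,\tau,w)$, where $h_b$ and $h_{b'}$ agree.
Otherwise the bags meet within $K \cup \{b,b'\}$.
They share at most one non-king, because each of two layers cannot be the successor of the other modulo $3$.
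Both maps send this non-king to elements of the same type over $K$.

Two elements $b,b'$ that lie in no common bag are distinct non-kings.
The types of their originals over $K_0$ are therefore realized in $\cA$ by two distinct elements $a,a'$.
For tuples over $K_0 \cup \{b,b'\}$ that contain both $b$ and $b'$, copy the truth values from $K_0 \cup \{a,a'\}$.
None of these tuples has been assigned a value before.
All remaining facts are false.

Every pair of elements of $\cB$ now lies in a substructure that embeds into $\cA$, so $\cB \models \forall x x'.\,\alpha$.
Every element finds witnesses for $\beta$ in its bag.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For GASF, combine Lemmas~\ref{lem:normal} and~\ref{lem:small}.
In a GBSR pattern all existential variables are outer.
So Lemma~\ref{lem:push} and Skolemization give a universal sentence with constants, which passes from any model to the substructure generated by one element.
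\end{proof}

\section{Undecidability of the remaining patterns}\label{sec:undec}

Call a pattern $\cP$ \emph{wild} if from every domino system $\cD$ one can compute a sentence that conforms to $\cP$, has predicate symbols of arity at most two, and has the following properties:
it has a finite model if $\cD$ has a periodic tiling, and it has no model if $\cD$ has no tiling.
By Proposition~\ref{prop:domino}, it suffices to show that the patterns in Theorem~\ref{thm:main}(ii) are wild.

To \emph{contract} an edge $uv$ with $u < v$ means to remove $v$ from the prefix and to join $u$ to all other variables adjacent to $v$.
By repetition, any connected set can be contracted to its first variable.
A \emph{minor} of $\cP$ arises by contractions and by deletions of edges and variables.

\begin{lemma}\label{lem:minor}
A pattern with a wild minor is wild.
\end{lemma}
\begin{proof}
Deleted edges need not be used, and deleted variables can be quantified vacuously.
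Suppose $uv$ has been contracted, and let $\psi$ be a matrix for the contracted pattern with at most two variables in each atom.
In every atom that contains $u$ and a variable not originally adjacent to $u$, replace $u$ by $v$.
Call the result $\psi'$.
Under the original prefix, use the matrix $v \approx u \rightarrow \psi'$ if $v$ is universal, and $v \approx u \wedge \psi'$ if $v$ is existential.
The new sentence conforms to the original pattern.
Since $u < v$, it is equivalent to the given one.
\end{proof}

\subsection{Three sources of undecidability}

Let $\cP_{\forall\exists\forall}$ be the pattern with prefix $\forall x \exists y \forall z$ and edges $xz$, $yz$.
The sentences $\forall x \exists y \forall z.\,\delta$ show that it is wild (Lemma~\ref{lem:delta}).
Let $\cP_{\forall\forall\exists}$ be the pattern with prefix $\forall x x' \exists y$ and edges $xy$, $x'y$.

\begin{theorem}\label{thm:AAE}
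The pattern $\cP_{\forall\forall\exists}$ is wild.
\end{theorem}

The proof is in the appendix, and its idea is as follows.
A sentence of this pattern can inspect a pair $(x,x')$ only by spending its witness on $y \approx x'$.
For each ordered pair of sorts it can therefore impose a single implication $\gamma(x,x') \rightarrow \exists y.\,\theta$.
Goldfarb \cite{Goldfarb84} forces unique successors by an induction over auxiliary elements that code pairs of numbers, and he uses atoms containing both universal variables freely.
We distribute a variant of his induction over sorts indexed by residues modulo $3$, so that no ordered pair of sorts is needed twice.

The third source is a triangle.
One of its sides may be missing if an existential quantifier stands in the right place.

\begin{lemma}\label{lem:triangle}
Let $\cP$ have variables $u < v < z$ and edges $uz$, $vz$, where $v$ and $z$ are universal.
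Call an edge $xy$ a \emph{link} if $x$ is universal, $y$ is existential, $x < y$, and either $u$ is universal or $y = u$.
Then $\cP$ is wild in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item There is a link, and $uv$ is an edge.
\item There is a link and an existential variable $e$ with $v < e < z$.
\item The variable $u$ is existential, and there are a universal $x < u$ and an existential $e$ with $v < e < z$ such that $xe$ and $eu$ are edges.
\end{enumerate}
The ends of a link may coincide with other variables named here.
\end{lemma}
\begin{proof}
In cases (a) and (b), let $xy$ be the link and put $\sigma := \Suc(x,y)$.
In case (b), also put $\kappa := B(e)$ for a unary symbol $B$.
In case (c), put $y := u$ and
\[ \sigma := (e \approx x \wedge \Suc(e,u)) \vee (e \approx u \wedge \Suc(x,e)), \qquad \kappa := e \not\approx u. \]
In all cases $\sigma$ implies $\Suc(x,y)$.
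Under the prefix of $\cP$ we use the matrix
\begin{align*}
&\sigma \wedge \bigl(\Suc(u,v) \rightarrow \delta(u,v,z)\bigr) &&\text{in case (a),}\\
&\sigma \wedge \bigl(\kappa \rightarrow \delta(u,v,z)\bigr) \wedge \bigl(\kappa \vee z \not\approx v \vee \neg\Suc(u,z)\bigr) &&\text{in cases (b) and (c).}
\end{align*}
The sentence conforms to $\cP$.

Suppose $\cD$ has a periodic tiling.
On $\ZZ_m \times \{0,1\}$, interpret the $R_t$ through the first coordinates as in Lemma~\ref{lem:delta}(i).
Let $\Suc$ say that the first coordinate increases by one, and let $B$ say that the second coordinate is $1$.
Choose $y$ so that $\Suc(x,y)$ holds, and choose $e$ so that $\kappa$ holds exactly if $\Suc(u,v)$ does.
In case (b) these demands concern different coordinates, so they are compatible even if $e$ is $y$.
In case (c) we give $e$ the value of $x$ or that of $u$, which are different.
The matrix is then true.

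Conversely, fix a model with Skolem functions.
A \emph{play} is an assignment to all variables that obeys these functions.
Let $U$ be the set of values that $u$ takes in plays.
Every element has a $\Suc$-successor in $U$, because either $y = u$ or $U$ is the whole universe.

We claim that $a \in U$ and $\Suc(a,b)$ imply $\delta(a,b,c)$ for every $c$.
There is a play in which $u,v,z$ have the values $a,b,c$, and this settles case (a).
In the other cases, consider a second play that agrees with it before $z$ and gives $z$ the value $b$.
The last conjunct makes $\kappa$ true in the second play.
As the variables of $\kappa$ precede $z$, it is also true in the first, and $\delta(a,b,c)$ follows.
Now apply Lemma~\ref{lem:delta}(ii) to an infinite $\Suc$-chain in $U$.
\end{proof}

\subsection{Finding a wild minor}

A \emph{switch} is a piece that has a parent of the other kind.
For a piece $D$, let $\widehat{D}$ be the largest piece reachable from $D$ by repeatedly passing to a parent of the same kind.
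Thus $\widehat{D}$ is a root or a switch.
If $D$ is inner and existential, then $\widehat{D}$ is a switch, and its boundary contains a universal variable by Lemma~\ref{lem:pieces}(iii).

\begin{lemma}\label{lem:switch}
If some switch has at least two boundary variables, then $\cP_{\forall\forall\exists}$ or $\cP_{\forall\exists\forall}$ is a minor of $\cP$.
\end{lemma}
\begin{proof}
Let $C$ be maximal among such switches, and let $D$ be its parent.
Then $D$ is inner, and $|\partial\widehat{D}| \leq 1$ by maximality.
By Lemma~\ref{lem:pieces}(ii), each variable of $\partial C$ either belongs to $\partial\widehat{D}$, or lies in $\widehat{D}$ and is of the kind of $D$.

Suppose $C$ is existential.
Take $v \in \partial C \cap \Top(D)$, which is universal, and another $u \in \partial C$.
If $u$ is universal, contracting $C$ yields $\cP_{\forall\forall\exists}$ as a minor.
Otherwise $\partial\widehat{D} = \{u\}$.
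Let $A$ be a universal piece that contains $u$.
It is a proper ancestor of $\widehat{D}$.
The set $A \setminus \widehat{D}$ is connected, because $u$ is the only neighbor of $\widehat{D}$ in $A$.
Its first variable is universal and precedes $C$.
Contracting $A \setminus \widehat{D}$ and $C$, and keeping $v$, again yields $\cP_{\forall\forall\exists}$.

Suppose $C$ is universal.
Then $\partial\widehat{D} = \{x\}$ for a universal $x$.
In the connected set $\widehat{D} \cup \{x\}$, which consists of inner variables, take a shortest path from $x$ to $\partial C$, possibly of length zero.
It avoids $C$ and contains exactly one variable of $\partial C$.
Any other $y \in \partial C$ lies in $\widehat{D}$, is existential, follows $x$, and precedes $C$.
Contracting the path and $C$, and keeping $y$, yields $\cP_{\forall\exists\forall}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
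By Theorem~\ref{thm:AAE} and Lemmas~\ref{lem:minor} and~\ref{lem:switch}, we may assume that every switch has at most one boundary variable.

For an inner piece $C$, let $C^*$ be what is left of $C$ when all subpieces of the other kind are removed.
It contains $\Top(C)$, and all its variables are of the kind of $C$.
Each maximal removed piece is a switch whose only inner neighbor lies in $C^*$.
Hence
\begin{itemize}
\item[($*$)] $C^*$ is connected, and every variable of $\partial C$ is a neighbor of $C^*$.
\end{itemize}

Since $\cP$ is not a GASF pattern, one of two things happens for some universal piece $C$.
\begin{itemize}
\item We have $|\partial C| \geq 2$.
Then $C$ is not a switch, so its parent is universal.
Let $v$ be the last variable of $\partial C$ and $u$ another one.
As $v$ lies in an earlier universal block than $\Top(C)$, some existential variable $e$ stands between the two.
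Contract $C^*$ to a variable $z$.
By ($*$), $uz$ and $vz$ are edges.
\item We have $|\partial C| \leq 1$, and there is a cycle in $\Top(C) \cup \partial C$.
Let $u$ be its first variable.
The others are universal and form a path.
Split this path into two nonempty subpaths and contract them to variables $v < z$.
Then $u,v,z$ form a triangle.
\end{itemize}
In both cases $u < v < z$, the variable $u$ is inner in $\cP$, and only universal variables that follow $u$ have been merged.
It remains to provide the other hypotheses of Lemma~\ref{lem:triangle}.

Let $u$ be universal.
Since $\cP$ is not a GBSR pattern, it has an existential switch $D$.
By ($*$), the universal variable in $\partial D$ is adjacent to a later existential variable.
The contractions can only move the universal end of this edge to an earlier universal variable.
So there is a link, and case (a) or (b) of the lemma applies.

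Let $u$ be existential, say $u \in \Top(D)$.
Then $u \in \widehat{D}^*$, and $\partial\widehat{D} = \{x\}$ for a universal $x$ that precedes $\widehat{D}$.
By ($*$), there is a path from $x$ to $u$ whose other variables lie in $\widehat{D}^*$.
The contractions have not touched it.
If $u,v,z$ form a triangle, or if the path avoids $e$, contract all of the path except $u$ to $x$.
This creates the link $xu$, and case (a) or (b) applies.
Otherwise $e$ cuts the path into two parts.
Contract the part containing $x$ to $x$, and the part containing $u$ to its first variable $u'$.
Then $u'$ is existential and $x < u' \leq u$, so case (c) applies to $u',v,z$.
\end{proof}

\section{The complexity of GAF with equality}\label{sec:tower}

Fiuk, Kiero\'nski, and Michielini \cite{FKM24} proved that GAF without equality has models of exponential size and is \NEXPTIME-complete.
Equality changes this because it lets GAF express extensionality.
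Once an element is determined by its members, an existential quantifier can retrieve it without sharing an atom with it.
Hierarchies of sets are a familiar source of non-elementary lower bounds \cite{Statman79, Voigt17hier}; the task here is to describe one within GAF.

\begin{theorem}\label{thm:tower}
Satisfiability is \Tower-complete for GAF with equality and for GASF.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main}(i) gives the upper bound, so it suffices to prove hardness for GAF.
Use unary symbols $L_0, \ldots, L_m$ and a binary symbol $E$.
The \emph{members} of $x \in L_{k+1}$ are the $z \in L_k$ with $E(z,x)$.
A structure is \emph{extensional} if $|L_0| \leq 1$ and distinct elements of each $L_{k+1}$ have distinct sets of members.
Let $\same_0$ be true and $\diff_0$ false, and define
\begin{align*}
\mem_k^+(u,x) &:= \exists z \in L_k.\; E(z,x) \wedge \same_k(z,u),\\
\mem_k^-(u,x) &:= \exists z \in L_k.\; \neg E(z,x) \wedge \same_k(z,u),\\
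\same_{k+1}(x,x') &:= \forall u \in L_k.\; \bigl(\mem_k^+(u,x) \wedge \mem_k^+(u,x')\bigr) \vee \bigl(\mem_k^-(u,x) \wedge \mem_k^-(u,x')\bigr),\\
\diff_{k+1}(x,x') &:= \exists u \in L_k.\; \bigl(\mem_k^+(u,x) \wedge \mem_k^-(u,x')\bigr) \vee \bigl(\mem_k^-(u,x) \wedge \mem_k^+(u,x')\bigr),\\
\ext_k &:= \forall x \in L_k\, \exists y\, \forall x' \in L_k.\; \diff_k(x,x') \vee x' \approx y.
\end{align*}
These formulas have length $2^{O(k)}$.

The sentence $\ext_0$ says $|L_0| \leq 1$.
Suppose $\same_k$ defines equality on $L_k$.
Then $\mem_k^+$ and $\mem_k^-$ define membership and its negation.
So $\same_{k+1}$ says that two elements have the same members, and $\diff_{k+1}$ says the opposite.
In $\ext_{k+1}$, the instance $x' = x$ forces $y = x$, so this sentence expresses extensionality of $L_{k+1}$.
By induction, $\ext_0 \wedge \ldots \wedge \ext_m$ defines the extensional structures, and in them all four kinds of formulas have their intended meaning.

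Call a sentence \emph{typed} if each quantifier is relativized to some $L_k$, and its other atoms are equations within one level or atoms $E(u,x)$ between consecutive levels.
Given a typed $\chi$ in negation normal form, replace its literals of these two forms by the corresponding formulas above.
Conjoin $\ext_0, \ldots, \ext_m$, rename bound variables apart, and prenex.
The models of the resulting sentence $\chi^\sharp$ are the extensional models of $\chi$.

We check that $\chi^\sharp$ is in GAF.
Its atoms with two variables are the atoms $E(z,x)$ of the formulas $\mem_k^\pm$ and the equations $x' \approx y$.
Regard $z$ as a child of $x$.
This arranges the variables in a forest in which every non-root is existential and follows its parent.
For a universal variable $x$, let $\At_x$ consist of the atoms that meet the tree with root $x$.
Put all other atoms into $\At_0$.
The existential variables in the tree of $x$ fall under option (2) of Definition~\ref{def:old}.
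The variable $y$ of $\ext_k$ occurs only in $x' \approx y$ and precedes $x'$, so it falls under option (1).
All other existential variables occur only in $\At_0$.

Let the typed sentence $\pi_m$ say that $L_0$ is nonempty, and that each $L_{k+1}$ contains an element without members and is closed under adding one member from $L_k$.
It has extensional models.
In each of them $L_{k+1}$ represents the full power set of $L_k$, so $|L_k| = \tow(k)$.

Finally, let $M$ be a Turing machine that runs for fewer than $\tow(f(|w|))$ steps on input $w$, where $f$ is elementary and $f(|w|) \geq |w|$.
Put $k := f(|w|)$ and $m := k+3$.
Acceptance of $w$ amounts to the existence of binary relations on $L_k$, namely a linear order and a computation table, that satisfy a first-order condition of length polynomial in $|w|$.
Through Kuratowski pairs, binary relations on $L_k$ are elements of $L_{k+3}$.
So acceptance is expressed by a typed sentence $\chi_w$.
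The map $w \mapsto (\pi_m \wedge \chi_w)^\sharp$ is an elementary reduction to GAF-satisfiability.
\end{proof}

\begin{corollary}\label{cor:succinct}
No translation of GAF with equality into equivalent $\exists^*\forall\exists^*$ sentences with equality has an elementary bound on the length of its output.
\end{corollary}
\begin{proof}
The sentence $\pi_m^\sharp$ is satisfiable, has length $2^{O(m)}$, and has no model with fewer than $\tow(m)$ elements.
By Lemma~\ref{lem:small}, satisfiable $\exists^*\forall\exists^*$ sentences have models of elementary size.
\end{proof}

\section{Related and future work}

The closest earlier work is that on separated variables \cite{SVW16, Voigt17, Voigt19}, from which Lemma~\ref{lem:push} takes its method.
Restrictions on the variables of atoms were studied much earlier for equality-free classes with particular prefixes, notably by Goldfarb and Lewis \cite{GL75} and by Dreben and Goldfarb \cite{DG79}.
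Our patterns are the \emph{prefixed graphs} that Chen and Dalmau \cite{CD12} use to classify the complexity of model checking.

Decidability of the normal form \eqref{eq:nf} should not be regarded as new.
With a dummy guard added, and leaving constants aside, it falls into Kiero\'nski's one-dimensional triguarded fragment, which is decidable with equality \cite{Kieronski19}.
Our contribution on the positive side is to identify the patterns that reduce to this form.
Guarded fragments and the uniform one-dimensional fragment \cite{KK14} restrict more than the pattern of a sentence, so their decidability does not conflict with Theorem~\ref{thm:main}.
Likewise, the decidable $\forall\forall\exists$ subclass of Goldfarb, Gurevich, and Shelah \cite{GGS84} is defined by a restriction on the demand for witnesses.
Lemma~\ref{lem:triangle}(a) is a variant of the classical undecidability of $\forall\exists \wedge \forall^3$ \cite{BGG97}.

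The negative half of our classification uses equality throughout, and it uses constants in Theorem~\ref{thm:AAE}.
Without equality, more patterns are decidable, such as those of the G\"odel class and others inside Maslov's class $\overline{\mathrm{K}}$ \cite{FKM24, Fiuk26}.
We leave open the classification of patterns without equality, and the one without constants.

\appendix
\section{Appendix: proof of Theorem~\ref{thm:AAE}}

Fix a domino system and write $\delta(x,y,z) = \bigwedge_{j=1}^{s} \bigl(\alpha_j(x,z) \vee \beta_j(y,z)\bigr)$, where $\beta_j$ may be the empty disjunction.
Throughout, $g,h,i,r$ range over $\ZZ_3$, the index $j$ over $1, \ldots, s$, and $F$ over three binary symbols $S,P,Q$, called \emph{pointers}.
We also use binary symbols $P^+$, $Q^+$, $T$, $\Next$ and constants $0, d_0, \ldots, d_s$.

\subsection*{Sorts and rules}

A \emph{sort} is one of the following unary symbols, or one of the dummy sorts $D_0, \ldots, D_s$, which have no pointers.
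\begin{center}
\begin{tabular}{llcl}
sort & elements & generation & pointers\\ \hline
$N_i$ & numbers & $0$ & $S$ with target $N_{i-1}$\\
$C_{j,i}$ & clause testers & $0$ & $P$ with target $N_i$\\
$W_{F,g,r,i}$ & walkers & $g$ & $P$ with target $N_i$, and $Q$ with target $N_{r-1}$
\end{tabular}
\end{center}
If the sort of $a$ has the pointer $F$ with target $N_r$, the \emph{$F$-values} of $a$ are the $b \in N_r$ with $F(a,b)$.
A \emph{successor} of $b \in N_i$ is an $a \in N_{i+1}$ with $S(a,b)$.

Informally, an $F$-value $b$ of $a$ starts a walker, which is tied to $a$ by $T$.
The walker keeps $b-1$ in $Q$, counts upwards from $0$ in $P$, and checks that it meets no other $F$-value of $a$.
The symbols $P^+$ and $Q^+$ point one step further than $P$ and $Q$.

A \emph{rule on the sorts $A,B$} is a sentence $\forall a \in A\, \forall b \in B.\; \gamma(a,b) \rightarrow \exists c.\,\theta$ with quantifier-free $\gamma$ and $\theta$, such that no atom of $\theta$ contains both $a$ and $b$.
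We take all instances of the rules below.
In them $W := W_{F,g,r,i}$ and $W' := W_{F,g,r,i+1}$, and $A$ is any sort of generation $g-1$ that has the pointer $F$ with target $N_r$.
Rule (R3) is taken separately for each of its two choices of sort, and (R8) is taken only for $i = r-1$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
& $a \in$ & $b \in$ & \\ \hline
(R1) & $N_i$ & $N_i$ & $a \not\approx b \rightarrow \exists c \in N_{i-1}.\; S(a,c) \wedge \neg S(b,c)$\\
(R2) & $A$ & $N_r$ & $F(a,b) \wedge b \not\approx 0 \rightarrow \exists c \in W_{F,g,r,0}.$\\
& & & $\qquad \neg F(a,0) \wedge T(a,c) \wedge P(c,0) \wedge Q^+(c,b)$\\
(R3) & $W$ or $C_{j,i}$ & $N_{i+1}$ & $P^+(a,b) \rightarrow \exists c \in N_i.\; P(a,c) \wedge S(b,c)$\\
(R4) & $W$ & $N_r$ & $Q^+(a,b) \rightarrow \exists c \in N_{r-1}.\; Q(a,c) \wedge S(b,c)$\\
(R5) & $W$ & $W'$ & $\Next(a,b) \rightarrow \exists c \in N_{i+1}.\; P^+(a,c) \wedge P(b,c)$\\
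(R6) & $W$ & $W'$ & $\Next(a,b) \rightarrow \exists c \in N_{r-1}.\; Q(a,c) \wedge Q(b,c)$\\
(R7) & $A$ & $W$ & $T(a,b) \rightarrow \exists c \in W'.\; T(a,c) \wedge \Next(b,c)$\\
(R8) & $A$ & $W$ & $T(a,b) \rightarrow \exists c \in N_r.\; P^+(b,c) \wedge \bigl(F(a,c) \rightarrow Q^+(b,c)\bigr)$\\
(R9) & $C_{j,i}$ & $N_h$ & $\exists c.\; \bigl(N_i(c) \wedge P(a,c) \wedge \alpha_j(c,b)\bigr)$\\
& & & $\qquad \vee\, \bigl(N_{i+1}(c) \wedge P^+(a,c) \wedge \beta_j(c,b)\bigr)$\\
(R10) & $N_i$ & $D_0$ & $\exists c \in N_{i+1}.\; S(c,a)$\\
(R11) & $N_i$ & $D_j$ & $\exists c \in C_{j,i}.\; P(c,a)$
\end{tabular}
\end{center}
Let $\Phi$ be the conjunction of these rules, the ground atoms $N_0(0), D_0(d_0), \ldots, D_s(d_s)$, and the statement that every element has exactly one sort.
The theorem follows from Claims I, II, and IV.

\paragraph{Claim I.} $\Phi$ is equivalent to a sentence that conforms to $\cP_{\forall\forall\exists}$.

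\begin{proof}
Only (R1) is a rule on a sort and itself.
We check that every unordered pair of distinct sorts carries at most two rules.
\begin{itemize}
\item Two number sorts carry only (R2) for $S$. A number sort and a dummy sort carry one of (R10) and (R11).
\item $C_{j,i}$ and $N_h$ carry (R9), together with (R2) if $h = i$ or (R3) if $h = i+1$.
\item A tester sort and a walker sort carry at most (R7) and (R8).
\item Two walker sorts of the same generation carry at most (R5) and (R6). Two of different generations carry at most (R7) and (R8). Since indices are taken modulo $3$, in both cases the pair determines which sort is that of $a$.
\item The rules on $W_{F,g,r,i}$ and $N_h$ form two groups.
The first consists of (R2) for the pointer $P$, (R3), and (R8).
They require $h = i$, $h = i+1$, and $h = r+1 = i+2$, respectively.
The second consists of (R2) for the pointer $Q$, (R4), and (R7).
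They require $h = r-1$, $h = r$, and $h = r+1$, respectively.
So each group contributes at most one rule.
\end{itemize}
No other pair carries a rule.
After exchanging the names $a$ and $b$ in some rules, every \emph{ordered} pair $(B,B')$ of sorts therefore carries at most one.
Translate that rule into
\[ B(x) \wedge B'(x') \rightarrow \bigl(y \approx x' \wedge \neg\gamma(x,y)\bigr) \vee \theta(x,x',y). \]
Let $\psi$ be the conjunction of these formulas, the ground atoms, and the statement that $x$ has exactly one sort.
No atom of $\psi$ contains both $x$ and $x'$.
When the sorts partition the universe, at most one premise applies to given values of $x,x'$, so a single witness suffices.
Hence $\forall x x' \exists y.\,\psi$ is equivalent to $\Phi$.
\end{proof}

\paragraph{Claim II.} If $\cD$ has a periodic tiling, then $\Phi$ has a finite model.

\begin{proof}
Start from the structure on $\ZZ_m$ given by Lemma~\ref{lem:delta}(i).
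Since $3$ divides $m$, its elements can serve as indices modulo $3$.
Give $p$ the sort $N_p$, interpret $0$ by $0$, and let $S$ consist of the pairs $(p+1,p)$.
Add the elements $d_0, \ldots, d_s$ in their sorts.
For all $p,q \in \ZZ_m$, add testers $(j,p)$ of sort $C_{j,p}$ and walkers $(F,g,p,q)$ of sort $W_{F,g,q+1,p}$.

The relations $P$ and $P^+$ connect these testers and walkers to $p$ and to $p+1$, respectively, and to nothing else.
Likewise, $Q$ and $Q^+$ connect the walker to $q$ and to $q+1$.
The relation $\Next$ increases the component $p$ of a walker by one.
Finally, $T(a,(F,g,p,q))$ holds if and only if $F(a,q+1)$ does.

The witness for (R1) is $a-1$, and that for (R2) is $(F,g,0,b-1)$.
For (R3) to (R6) take $p$, $q$, $p+1$, and $q$, respectively, where $p$ and $q$ are components of $a$.
For (R7) and (R8), let $b = (F,g,p,q)$ and take $(F,g,p+1,q)$ and $p+1$, respectively.
In (R8), the facts $F(a,q+1)$ and $F(a,p+1)$ together give $p = q$, as required.
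Rule (R9) for $a = (j,p)$ follows from $\delta(p,p+1,b)$.
The witnesses for (R10) and (R11) are $a+1$ and $(j,a)$.
\end{proof}

Now consider any model of $\Phi$.
Call a number $n$ \emph{sharp} if, whenever $n$ is an $F$-value of an element $a$ for some pointer $F$, it is the only $F$-value of $a$.
A sharp number $n \in N_i$ has two properties.
\begin{enumerate}[label=(S\arabic*)]
\item It has exactly one successor. One exists by (R10). If $a \neq b$ were two, (R1) would give $a$ an $S$-value different from $n$.
\item If $n$ is a $P$-value of a walker or tester $a$, and $P^+(a,b)$ holds with $b \in N_{i+1}$, then $b$ is the successor of $n$. Indeed, the witness in (R3) must be $n$.
\end{enumerate}

\paragraph{Claim III.} There are sharp numbers $n_0, n_1, \ldots$ such that $n_0 = 0$ and $n_{k+1}$ is the successor of $n_k$.

\begin{proof}
The conjunct $\neg F(a,0)$ in (R2) makes $0$ sharp.
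Assume $n_0, \ldots, n_k$ are as claimed, and put $I := \{n_0, \ldots, n_k\}$.
Let $n_{k+1} \in N_r$ be the successor of $n_k$, where $r \equiv k+1 \pmod 3$.
Suppose some $a$, of generation $g-1$, has both $n_{k+1}$ and some $b \neq n_{k+1}$ as $F$-values.
Then $b$ is not sharp, so $b \notin I$.
In particular $b \neq 0$.

Call a walker \emph{far} if it has a $Q$-value outside $I$.
By sharpness, a far walker has no $Q$-value in $I$.
For $p = 0, \ldots, k$ we construct a far walker $w_p \in W_{F,g,r,p}$ with $T(a,w_p)$ and $P(w_p,n_p)$.

Rule (R2), applied to $a$ and $b$, gives $w_0$ with $T(a,w_0)$, $P(w_0,n_0)$, and $Q^+(w_0,b)$.
By (R4), $b$ is a successor of some $Q$-value $c$ of $w_0$.
If $c$ were in $I$, then (S1) would give $b \in I \cup \{n_{k+1}\}$.
So $w_0$ is far.

Given $w_p$ with $p < k$, rule (R7) gives $w_{p+1}$ with $T(a,w_{p+1})$ and $\Next(w_p,w_{p+1})$.
By (R5) and (S2) we have $P(w_{p+1},n_{p+1})$.
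By (R6) the two walkers share a $Q$-value, so $w_{p+1}$ is far.

Since $k \equiv r-1 \pmod 3$, rule (R8) applies to $a$ and $w_k$.
By (S2) its witness is $n_{k+1}$.
As $F(a,n_{k+1})$ holds, we get $Q^+(w_k,n_{k+1})$.
By (R4), some $Q$-value of $w_k$ is an $S$-value of $n_{k+1}$.
But $n_k$ is sharp and hence is the only $S$-value of $n_{k+1}$.
So the far walker $w_k$ has a $Q$-value in $I$, a contradiction.
Thus $n_{k+1}$ is sharp.
\end{proof}

\paragraph{Claim IV.} If $\Phi$ has a model, then $\cD$ has a tiling.

\begin{proof}
Take the sequence from Claim III and fix $k$, $\ell$, and $j$.
By (R11), some $a \in C_{j,k}$ has the $P$-value $n_k$.
Apply (R9) to $a$ and $n_\ell$.
In the first disjunct the witness must be $n_k$, by sharpness.
In the second it must be $n_{k+1}$, by (S2).
So $\alpha_j(n_k,n_\ell) \vee \beta_j(n_{k+1},n_\ell)$ holds.
Hence $\delta(n_k,n_{k+1},n_\ell)$ holds for all $k$ and $\ell$, and Lemma~\ref{lem:delta}(ii) gives a tiling.
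\end{proof}

\end{document}
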